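\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\red}{/\!\!/}
\newcommand{\hk}{/\!\!/\!\!/\!\!/}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\JKRes}{JKRes}
\DeclareMathOperator{\EqRes}{EqRes}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
	\newtheorem{thm}{Theorem}
	\newtheorem{prop}[thm]{Proposition}
	\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
	\newtheorem*{remark*}{Remark}
	\newtheorem*{example*}{Example}
\theoremstyle{definition}
	\newtheorem*{definition}{Definition}

\title{The non-compact equivariant Jeffrey-Kirwan theorem, one pole at a time}
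\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Szil\'agyi's equivariant Jeffrey-Kirwan formula for non-compact symplectic and hyperK\"ahler quotients. The equivariant residue is defined as a sum over poles, and the integral over the quotient as a sum over fixed components. We show that after abelianization the two sums agree term by term. Each of these identities is an ordinary residue formula for a proper moment map, which follows from the Atiyah-Bott-Berline-Vergne formula with a cut-off function. No symplectic cut is made. The proof also shows that the formula needs neither a generic basis nor a limit.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Hamiltonian action of $G\times S$ on a symplectic manifold $(M,\omega)$, where $G$ is a compact Lie group with maximal torus $T$ and $S$ is a torus. Write $\mu=(\mu_G,\mu_S)$ for the moment map and put $H=T\times S$. Suppose that $M^H$ is compact and that some component $\langle\mu,\zeta\rangle$, $\zeta\in\fh$, is proper and bounded below. As in \cite{PW} and \cite{HP}, an equivariant class is integrated formally by
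$$
\oint_M\eta:=\sum_{F\subset M^H}\int_F\frac{\eta|_F}{e\,\N(F|M)},
$$
where $e\,\N(F|M)$ is the equivariant Euler class of the normal bundle. The same definition, with $S$ in place of $H$, applies to $M\red G=\mu_G^{-1}(0)/G$ when $0$ is a regular value of $\mu_G$. Szil\'agyi (\cite{Sz1}, see also \cite{Sz2}) proved that
\begin{equation}\label{Eq-main}
\oint_{M\red G}\kappa_S(\alpha e^{\omega-\mu})
=\lim_{s\to0}\EqRes_x\left(\frac{\varpi}{|W|\vol(T)}\oint_M\alpha e^{\omega-\mu+s\rho}\right)
\end{equation}
for all $\alpha\in H_{G\times S}(M)$. Here $\kappa_S$ is the equivariant Kirwan map, $\varpi$ is the product of all roots, $W=N_G(T)/T$, $\rho\in\ft^*$ is a small regular value of $\mu_T$, and $\EqRes_x$ is his equivariant residue, taken in a generic basis $x$ of $\fh^*$ which is polarized by $\zeta$. We reprove \eqref{Eq-main} in Theorem \ref{Thm-nonab} and its hyperK\"ahler analogue in Theorem \ref{Thm-HK}. In both we allow non-generic bases, and we show that one may simply set $\rho=0$.

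The proof in \cite{Sz1} begins with an induction over the walls of the moment polytope, which shows that for compact manifolds the residue is continuous in $\rho$ and independent of the polarization. The compact case of \eqref{Eq-main} is then obtained from a symplectic cut along a simplicial cone, following \cite{JKo}. A second cut compactifies $M$, and the fixed points created by each cut have to be analyzed. Martens \cite{Ma1} had earlier computed equivariant volumes of non-compact quotients, also by cutting.

Our proof avoids these steps by never adding up the poles. A pole $V$ of the residue determines a submanifold $N_V\subset M$, the zero set of the vector fields from $V^\perp\subset\fh$. The quotients of the $N_V$ make up the $S$-fixed locus of the abelian quotient. On $N_V$ the proper function $\langle\mu,\zeta\rangle$ is, up to constants, a component of $\mu_T$. So at each pole $S$ disappears and the quotient is compact, and what remains is the ordinary residue formula for a proper moment map.

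The ingredients have precedents. The $N_V$ occur in \cite{Sz1}, in the proof of independence of the polarization. The description of the fixed locus of a quotient is standard (cf. \cite{BF}), and for GIT quotients of vector spaces Ontani \cite{O} used it to derive an equivariant residue formula; this is the closest precedent for our reduction. We prove the ordinary formula by the Fourier-Laplace method of Jeffrey and Kirwan (\cite{JK1}, \cite{JK2}, cf. \cite{V}, \cite{BrV}), using the cut-off form of Paradan \cite{P}. Lemma \ref{Lem-cutoff} is a version of the formula of \cite{GLS}, known for non-compact manifolds from \cite{PW}, \cite{P} and \cite{HK}. The passage from $T$ to $G$ is due to Martin \cite{Ma2}, and the Euler class of the complex moment map appears in \cite{HP} and \cite{Ma1}. What we add is the term by term identity of Theorem \ref{Thm-ab} in the full generality of \cite{Sz1}, and the resulting proof. No residue formula or abelianization theorem is assumed; the standard facts on equivariant forms which we do assume are listed in section \ref{sec-conv}.

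Section 2 defines the residues and identifies the ordinary one with an inverse Laplace transform. Section 3 proves the ordinary residue formula. Section 4 deduces the abelian, non-abelian and hyperK\"ahler versions of the equivariant formula.

\section{Iterated residues}

\subsection{Jeffrey-Kirwan residue}

Let $V$ be a Euclidean space with an ordered basis $v=(v_1,\ldots,v_r)$. We regard its elements as linear functions on $V^*$. A vector is \emph{polarized} if its first non-zero coordinate is positive. A \emph{fraction} is a rational function $h=P/(a_1\cdots a_k)$, where $P$ is a polynomial and the $a_i\in V$ are non-zero. After changing signs we may take the $a_i$ polarized.

\begin{definition}[\cite{JK2}, \cite{Sz1}]
Let $\rho=\sum\rho_jv_j$. If $\rho_1\geq0$, then $\Res^+_{v_1}(he^\rho)$ is the sum of the residues of $he^\rho\,dv_1$ at all finite poles, with $v_2,\ldots,v_r$ treated as generic constants. If $\rho_1<0$, it is zero. The result is a sum of terms of the same kind in $v_2,\ldots,v_r$. We extend by linearity and put
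$$
\JKRes_v=\det\big[(v_i,v_j)\big]^{-1/2}\,\Res^+_{v_r}\cdots\Res^+_{v_1}.
$$
\end{definition}

The Laplace transform of a distribution $D$ on $V$ is $X\mapsto\langle D,e^{-\langle\cdot,X\rangle}\rangle$. We only use finite sums of derivatives of measures whose transforms converge absolutely on an open set $O\subset V^*$. Such a distribution is determined by its transform on any non-empty open subset of $O$, by analytic continuation to $O+iV^*$ and Fourier inversion.

For a fraction $h$ with polarized $a_i$, push the Lebesgue measure of $[0,\infty)^k$ forward by $t\mapsto\sum t_ia_i$, apply the differential operator $P(\partial)$, and call the result $\check h$. Its Laplace transform is $h$ on the cone where all $a_i$ are positive. Any finitely many polarized vectors are positive at the point of $V^*$ with coordinates $(\varepsilon,\varepsilon^2,\ldots,\varepsilon^r)$, for small $\varepsilon>0$. Hence $h\mapsto\check h$ is well defined and linear, and it takes products to convolutions. For a finite sum $\Phi=\sum h_je^{-\ell_j}$ we let $\check\Phi$ be the sum of the translates of the $\check h_j$ by the $\ell_j$.

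\begin{lemma}\label{Lem-res}
\begin{enumerate}
\item[(a)] $\JKRes_v(he^\rho)=0$ for all $\rho$ if the $a_i$ do not span $V$, or if $h$ is homogeneous of degree greater than $-r$.
\item[(b)] Suppose that on an open set $B\subset V$ the distribution $\check\Phi$ has a continuous density $f$ with respect to the Euclidean measure. Then $\JKRes_v(\Phi e^\rho)=f(\rho)$ for every $\rho\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V'=\langle v_2,\ldots,v_r\rangle$ and write $\rho=\rho_1v_1+\rho'$. Partial fractions in $v_1$ express $h$ as a sum of terms $gv_1^n$ and $g/(v_1+b)^{n+1}$, where $n\geq0$, $b\in V'$ and $g$ is a fraction in $v_2,\ldots,v_r$. A term of the first kind has zero residue, and its distribution is supported on $V'$. For a term of the second kind, the residue $\Res^+_{v_1}$ of its product with $e^\rho$, and its distribution, are respectively
$$
\mathbf 1_{\rho_1\geq0}\,\frac{\rho_1^n}{n!}\;g\,e^{\rho'-\rho_1b}
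\qquad\text{and}\qquad
\mathbf 1_{\rho_1\geq0}\,\frac{\rho_1^n}{n!}\;\check g(\rho'-\rho_1b)\,d\rho_1 .
$$
In such a term $v_1+b$ is proportional to some $a_i$, the denominators of $g$ are images of the $a_i$ in $V/\R(v_1+b)\simeq V'$, and $\deg g=\deg h+n+1$ if $h$ is homogeneous. So (a) follows by induction on $r$.

The same induction gives two facts about $J(\rho)=\JKRes_v(\Phi e^\rho)$. First, $J$ is the density of $\check\Phi$ outside finitely many affine hyperplanes; the Gram determinant converts $d\rho_1\cdots d\rho_r$ to the Euclidean measure. Second, $J$ is a finite sum of polynomials multiplied by characteristic functions of translates of closed cones of the form
$$
Q=\Big\{\rho\ \Big|\ \rho_j\geq\sum_{i<j}c_{ji}\rho_i,\ \ j=1,\ldots,r\Big\}.
$$
The intersection $C$ of the interiors of these cones contains $(1,c,\ldots,c^{r-1})$ for large $c$, so it is a non-empty open cone. A translate of $Q$ which contains $\rho$ contains $\rho+C$, and one which does not contain $\rho$ misses a neighborhood of $\rho$. Hence $J(\rho+\delta)\to J(\rho)$ as $\delta\to0$ in $C$. By the first fact $J=f$ almost everywhere on $B$, and therefore $J=f$ everywhere on $B$.
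\end{proof}

\subsection{Equivariant Jeffrey-Kirwan residue}

Let $\fh=\ft\oplus\fs$, and fix a scalar product on $\ft^*$ and an ordered basis $x$ of $\fh^*$. A \emph{pole} is a subspace $V\subset\fh^*$ complementary to $\fs^*$, or equivalently one with $\fh=\ft\oplus V^\perp$. Restriction to $\ft$ identifies $V$ with the Euclidean space $\ft^*$. Every $Y\in\fs$ has a unique lift $Y_V\in V^\perp$ with $Y_V-Y\in\ft$.

Go through the coordinate functions of the basis $x$ in order, and keep those whose restriction to $V$ is independent of the earlier ones. They are the coordinate functions of an ordered basis $v$ of $V$. The first coordinate which does not vanish on a given vector of $V$ is always kept, so $v$ and $x$ polarize $V$ in the same way.

\begin{definition}[\cite{Sz1}]
Let $\Phi$ be a finite sum of fractions times exponentials on $\fh$, and let $Y\in\fs$ be generic. Consider $\Phi(X+Y_V)$ as a function of $X\in\ft$. For each denominator $a\notin V$ expand $1/(a(Y_V)+a(X))$ as a power series in $X$, and then apply $\JKRes_v$ term by term. Denote the result by $(\Res_V\Phi)(Y)$, and put
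$$
\EqRes_x\Phi=\sum_{V}\Res_V\Phi .
$$
\end{definition}

By Lemma \ref{Lem-res}(a) only finitely many terms of each series contribute, and only the finitely many poles spanned by denominators of $\Phi$. Identities and limits of such functions will be understood at each generic $Y$.

\section{Cut-off and the ordinary residue formula}

\subsection{Conventions and standard facts}\label{sec-conv}

We use the Cartan model with differential $d_X=d-\iota(X_M)$, and signs are such that $\omega-\mu$ is closed. On a line of weight $a$ the element $\exp X$ acts by $e^{2\pi ia(X)}$. The Euler class $e(E)$ of a complex representation $E$ is the product of its weights, and $\vol(T)$ is the volume of $\ft/\ker\exp$. As in \cite{Sz1}, the integral over each component of an orbifold is divided by the order of its generic stabilizer.

\smallskip
\noindent\emph{Localization} (\cite{AB}, \cite{BeV}, and \cite{Me} for orbifolds). Let a torus act on a compact oriented orbifold, and let the vector field of $X$ vanish only on the fixed locus. Then $\int\eta=\oint\eta$ for every invariant form $\eta$ with $d_X\eta=0$, the Euler classes being evaluated at $X$. The same holds for a compactly supported $\eta$ on a manifold with compact fixed locus, as one sees by doubling an invariant compact domain.

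\smallskip
\noindent\emph{The Kirwan map} (\cite{GS}). Let $T$ act locally freely, with connection form $\theta=(\theta^1,\ldots,\theta^r)$ written in a basis of the lattice $\ker\exp$. Every equivariant form $\gamma$ is uniquely a polynomial with basic coefficients in the $\theta^j$ and the $d_X\theta^j=d\theta^j-X^j$. Its constant term $\kappa(\gamma)$ is the horizontal part of $\gamma(d\theta)$. Thus the Cartan complex is the tensor product of the basic complex and a Koszul complex. Contracting the latter gives, for closed $\gamma$,
\begin{equation}\label{Eq-Cartan}
\gamma=\kappa(\gamma)+d_X\gamma',\qquad \supp\kappa(\gamma),\ \supp\gamma'\subset\supp\gamma .
\end{equation}
If $S$ also acts and preserves $\theta$, then $\kappa_S(\gamma)(Y)$ is the horizontal part of $\gamma(d\theta-\theta(Y_M)+Y)$. Both maps take the Euler class of an equivariant bundle to that of the quotient bundle.

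\smallskip
\noindent\emph{Thom forms} (\cite{MQ}, \cite{GS}). A complex representation $E$ of $T$ carries a closed equivariant form $\tau$ of integral one, supported in any prescribed neighborhood of $0$. Without support conditions $\tau$ is cohomologous to $e(E)$. The map $\kappa$ turns $\tau$ into a Thom form of the associated bundle. Its pull-back by a transverse section is Poincar\'e dual to the zero locus.

\subsection{The formula for a proper moment map}\label{sec-ord}

In this subsection $(N,\omega,\mu)$ is a Hamiltonian $T$-manifold, whose components may have different dimensions. We assume that $N^T$ is compact and that $\langle\mu,\zeta\rangle$ is proper and bounded below for some $\zeta\in\ft$. In particular $\mu$ is proper. We fix an ordered basis $v$ of $\ft^*$ which is admissible in the following sense.

\begin{definition}
An ordered basis is \emph{admissible} if each isotropy weight at a fixed point, taken with the sign that makes it polarized, is non-negative on $\zeta$.
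\end{definition}

Let $\gamma=\sum P_j\gamma_j$ be an equivariant form, with polynomials $P_j$ and ordinary forms $\gamma_j$. Define the distribution
$$
D(\gamma)=\sum P_j(\partial)\,\mu_*(\gamma_je^\omega)
$$
on $\ft^*$, where $\mu_*$ is the push-forward of the top degree part as a signed measure. Its restriction to an open set $B$ depends only on $\gamma|_{\mu^{-1}(B)}$. If $\gamma$ has compact support, the Laplace transform of $D(\gamma)$ is $\int_N\gamma e^{\omega-\mu}$, and hence $D(d_X\gamma)=0$ by Stokes' theorem. We compute $D(\gamma)$ near $0$ in two ways.

\begin{lemma}\label{Lem-cutoff}
Let $\gamma$ be closed and let $\Phi=\oint_N\gamma e^{\omega-\mu}$. Then $\check\Phi=D(\gamma)$ near $0$.
\end{lemma}

\begin{proof}
Note that $\Phi=\sum_Fh_Fe^{-\mu(F)}$, where the denominators of the fractions $h_F$ are isotropy weights. Choose an invariant compactly supported function $\chi$ equal to $1$ near the compact set $N^T\cup\{\langle\mu,\zeta\rangle\leq1\}$, and let $A=\supp d\chi$. Consider the $\xi\in\ft$ such that all polarized isotropy weights are positive on $\xi$ and $\langle\mu,\xi\rangle>1$ on $A$. They form an open set. It is non-empty, because by admissibility it contains $\zeta+\varepsilon\xi_0$ for small $\varepsilon>0$ and any $\xi_0$ on which the polarized weights are positive. Fix such a $\xi$ which generates a dense subgroup of $T$, so that $\xi_N$ has no zero on $A$.

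Let $\phi$ be the one-form dual to $\xi_N$ under an invariant metric, and define $b:N\to\ft^*$ by $b(X)=\phi(X_N)$. For $X$ near $\xi$ we have $b(X)>0$ on $A$, so $d_X\phi=d\phi-b(X)$ is invertible near $A$. The form
$$
\chi+d\chi\wedge\frac{\phi}{d_X\phi}
$$
is $d_X$-closed, compactly supported and equal to $1$ near $N^T$. Apply the localization formula to its product with $\gamma e^{\omega-\mu}$. For generic $X$ near $\xi$, and by continuity for all $X$ near $\xi$, we get
$$
\Phi(X)=\int_N\chi\,\gamma(X)e^{\omega-\mu(X)}
-\sum_{k\geq0}\int_A d\chi\,\phi\,(d\phi)^k\gamma(X)e^\omega\int_0^\infty\frac{t^k}{k!}\,e^{-\langle\mu+tb,X\rangle}dt .
$$
The left side is the Laplace transform of $\check\Phi$, and the first term on the right is that of $D(\chi\gamma)$. The finite sum over $k$ is the transform of a sum of derivatives of measures pushed forward from $A\times[0,\infty)$ by $(m,t)\mapsto\mu(m)+tb(m)$. These are supported in the half-space $\langle\cdot,\xi\rangle\geq1$. Hence $\check\Phi=D(\chi\gamma)$ near $0$. Finally $D(\chi\gamma)=D(\gamma)$ on the half-space $\langle\cdot,\zeta\rangle<1$.
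\end{proof}

Let $U\subset N$ be the open set on which $T$ acts locally freely, or equivalently on which $\mu$ is a submersion. Let $N_\rho$ be the symplectic orbifold $(U\cap\mu^{-1}(\rho))/T$. We write $\omega$ also for the reduced forms.

\begin{prop}\label{Prop-ord}
Let $\gamma$ be a closed equivariant form with $\supp\gamma\cap\mu^{-1}(0)\subset U$. Then for all $\rho$ near $0$
$$
\JKRes_v\Big(e^\rho\oint_N\gamma e^{\omega-\mu}\Big)=\vol(T)\int_{N_\rho}\kappa(\gamma)e^\omega,
$$
and this is a smooth function of $\rho$.
\end{prop}

\begin{proof}
By Lemmas \ref{Lem-res}(b) and \ref{Lem-cutoff} it suffices to show that near $0$ the right side is smooth and is the density of $D(\gamma)$. Since $\mu$ is proper, there is a ball $B$ around $0$ with $\supp\gamma\cap\mu^{-1}(B)\subset U$. Write $\gamma$ on $U$ as in \eqref{Eq-Cartan}, and let $f\in C_c^\infty(B)$ equal $1$ near $0$. Then $f(\mu)\gamma'$ has compact support in $U$, so $D(d_X(f(\mu)\gamma'))=0$. Therefore $D(\gamma)=\mu_*(\kappa(\gamma)e^\omega)$ near $0$.

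The form $\omega_0=\omega-\sum d\mu_j\wedge\theta^j$ is basic, and it agrees with $\omega$ on the level sets of $\mu$. The forms $\kappa(\gamma)$ and $d\mu_j$ are basic as well, and a form of top degree must contain every $\theta^j$. So $\kappa(\gamma)e^\omega$ has the same top degree part as
$$
\kappa(\gamma)\,e^{\omega_0}\prod_{j=1}^r d\mu_j\wedge\theta^j .
$$
Integrating over the orbits and then over $N_\rho$, we find that its push-forward is $\big(\int_{N_\rho}\kappa(\gamma)e^\omega\big)\,d\rho_1\cdots d\rho_r$ in lattice coordinates. The coefficient is smooth, since $\mu$ is a submersion on $U$ and is proper on $\supp\gamma$. The measure $d\rho_1\cdots d\rho_r$ is $\vol(T)$ times the Euclidean one.
\end{proof}

\section{Equivariant Jeffrey-Kirwan theorem}

We return to the $G\times S$-manifold $M$, with $H=T\times S$, and make the following assumption throughout.

\smallskip
\noindent\emph{Standing assumption.} The set $M^H$ is compact, $\langle\mu,\zeta\rangle$ is proper and bounded below for some $\zeta\in\fh$, and $x$ is an admissible basis of $\fh^*$.
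\smallskip

This covers the setting of \cite{Sz1}. There $\zeta$ generates a central circle, and $x$ polarizes the isotropy weights in the same way as a basis $y$ with $y_1(\zeta)>0$ and $y_j(\zeta)=0$ for $j>1$. Every vector polarized by such a $y$ is non-negative on $\zeta$.

\subsection{Abelian version}

Let $E$ be a complex representation of $H$, and let $\sigma:M\to E$ be a smooth equivariant map such that $0$ is a regular value of $(\mu_T,\sigma)$. Let $Z$ be the zero set of $(\mu_T,\sigma)$. Then $T$ acts locally freely on $Z$. The orbifold $Z/T$ is the zero locus of a transverse section of the bundle associated to $E$ over the locally free part of $M\red T$, and we orient it accordingly. For $E=0$ it is $M\red T$ itself.

For a pole $V$, let $N_V$ be the common zero set of the vector fields from $V^\perp$, and put $Z_V=Z\cap N_V$. Being the fixed locus of a subtorus, $N_V$ is a closed symplectic submanifold. Since $\fh=\ft\oplus V^\perp$, we have $N_V^T=M^H$.

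\begin{lemma}\label{Lem-poles}
\begin{enumerate}
\item[(a)] Each component of $N_V$ meets $M^H$. The $T$-manifold $N_V$ with the induced basis $v$ satisfies the assumptions of section \ref{sec-ord}.
\item[(b)] $(Z/T)^S$ is the disjoint union of the $Z_V/T$, where $V$ runs over the poles spanned by isotropy weights. It is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On a component of $N_V$ the function $\langle\mu,\zeta\rangle$ attains its minimum. The minimum set is compact and is a union of components of the zero set of the vector field of $\zeta$, so it is a compact Hamiltonian $H$-manifold. On it a generic component of $\mu$ has a critical point, which is fixed by $H$. In particular $N_V$ has finitely many components.

Let $\zeta_V$ be the projection of $\zeta$ to $\ft$ along $V^\perp$. On $N_V$ the functions $\langle\mu,\zeta\rangle$ and $\langle\mu_T,\zeta_V\rangle$ differ by a locally constant function, so the second is also proper and bounded below. The isotropy weights of $N_V$ are those of $M$ which lie in $V$. They take the same values on $\zeta_V$ as on $\zeta$, and $v$ polarizes them as $x$ does. Thus $v$ is admissible.

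(b) The stabilizer $\fh_m$ of $m\in Z$ meets $\ft$ trivially, and $[m]$ is fixed by $S$ exactly when $\fh_m+\ft=\fh$. This says that $\fh_m=V^\perp$ for a pole $V$, which is then the only pole with $m\in N_V$. Take an $H$-fixed point in the component of $N_V$ through $m$. An element of $\ft$ killed by all weights of $N_V$ at that point acts trivially on the component, so it lies in $\fh_m$ and is zero. Hence these weights span $V$. There are finitely many such poles, and each $Z_V$ is compact because $\mu_T$ is proper on $N_V$.
\end{proof}

\begin{thm}\label{Thm-ab}
Let $\alpha\in H_{H}(M)$ and $\Phi=e(E)\oint_M\alpha e^{\omega-\mu}$. For every pole $V$, the residue $\Res_V(e^\rho\Phi)$ is continuous in $\rho\in\ft^*$ near $0$, and
\begin{equation}\label{Eq-pole}
\Res_V\Phi=\vol(T)\int_{Z_V/T}\frac{\kappa_S(\alpha e^{\omega-\mu})}{e\,\N(Z_V/T\,|\,Z/T)} .
\end{equation}
Consequently $\EqRes_x(e^\rho\Phi)$ is continuous near $\rho=0$, and
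$$
\EqRes_x\Phi=\vol(T)\oint_{Z/T}\kappa_S(\alpha e^{\omega-\mu}).
$$
\end{thm}

\begin{proof}
The last assertion follows from the first by Lemma \ref{Lem-poles}(b). Fix $V$ and a generic $Y\in\fs$, and write $N=N_V$ and $\N=\N(N|M)$. For an $H$-equivariant form $\eta$ on $N$ put $\eta^Y(X)=\eta(X+Y_V)$, $X\in\ft$. Since $Y_V$ acts trivially on $N$, this is a $T$-equivariant form, closed if $\eta$ is. Where $T$ acts locally freely on $N$ we have $Y-\theta(Y_M)=Y_V$, so that
\begin{equation}\label{Eq-kappa}
\kappa_S(\eta)(Y)=\kappa(\eta^Y).
\end{equation}

Split $E=E'\oplus E''$, where the weights of $E'$ lie in $V$ and those of $E''$ do not. By equivariance $\sigma(N)\subset E'$. Write $e(\N)^Y=c(1-u)$, where $c$ is the part of degree zero and $u$ is a closed $T$-equivariant form whose terms all have positive degree. The function $c$ is locally constant. It is a product of values $a(Y_V)$ of isotropy weights $a\notin V$, so it does not vanish. For a large integer $n$ define the closed $T$-equivariant form
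$$
\beta=e^{-\langle\mu,Y_V\rangle}\,\big(\alpha\,e(E'')\big)^Y\,c^{-1}(1+u+\cdots+u^n)
$$
on $N$. We show that both sides of \eqref{Eq-pole}, evaluated at $Y$, equal $\vol(T)\int_{Z_V/T}\kappa(\beta)e^\omega$.

\smallskip
\noindent\emph{The right side.} At a point of $Z_V$, the surjection $d(\mu_T,\sigma):TM\to\ft^*\oplus E$ commutes with $V^\perp$. It therefore splits into surjections $TN\to\ft^*\oplus E'$ and $\N\to E''$. The first shows that $Z_V/T$ is the zero locus of a transverse section of the bundle associated to $E'$ over $N_0$, and we orient it accordingly. The second has kernel $\N(Z_V|Z)$. All ranks are even, so with the induced orientations
$$
e\,\N(Z_V|Z)\cdot e(E'')=e(\N)\quad\text{on }Z_V .
$$
The form $\kappa(u)$ is nilpotent, so $\kappa\big(c^{-1}(1+\cdots+u^n)\big)$ is inverse to $\kappa(e(\N)^Y)$. By \eqref{Eq-kappa} the integrand in \eqref{Eq-pole} is therefore cohomologous to $\kappa(\beta)e^\omega$.

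\smallskip
\noindent\emph{The left side.} For a component $F$ of $M^H=N^T$ we have $\N(F|M)=\N(F|N)\oplus\N|_F$. The weights of the first summand lie in $V$ and those of the second do not. Hence the expansion in the definition of $\Res_V$ replaces $1/e(\N)^Y$ by $c^{-1}\sum_ju^j$ and changes nothing else. For large $j$ the restriction $u^j|_F$ vanishes to high order at $X=0$, so the terms with $j>n$ do not contribute, by Lemma \ref{Lem-res}(a). Thus for all $\rho\in\ft^*$
\begin{equation}\label{Eq-left}
\Res_V(e^\rho\Phi)(Y)=e^{\langle\rho,Y_V\rangle}\JKRes_v\Big(e^\rho\oint_N e(E')\,\beta\, e^{\omega-\mu_T}\Big).
\end{equation}
The points of $N\cap\mu_T^{-1}(0)$ at which $T$ does not act locally freely form a compact set on which $\sigma$ does not vanish. Choose a Thom form $\tau$ of $E'$ whose support misses the image of this set under $\sigma$. In \eqref{Eq-left} we may replace $e(E')$ by the cohomologous form $\sigma^*\tau$, and then Proposition \ref{Prop-ord} applies to $\gamma=\beta\,\sigma^*\tau$. It shows that \eqref{Eq-left} is continuous near $\rho=0$, and that its value at $0$ is
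$$
\vol(T)\int_{N_0}\kappa(\beta)\,\kappa(\sigma^*\tau)\,e^\omega=\vol(T)\int_{Z_V/T}\kappa(\beta)e^\omega .
$$
Here we used that the compactly supported form $\kappa(\sigma^*\tau)$ is Poincar\'e dual to $Z_V/T$.
\end{proof}

\subsection{Non-abelian version}

Let $R$ be a complex representation of $G\times S$, and let $\psi:M\to R$ be a smooth equivariant map such that $0$ is a regular value of $(\mu_G,\psi)$. Let $Z$ be the zero set of $(\mu_G,\psi)$. We orient $Z/G$ as the zero locus of a transverse section over the locally free part of $M\red G$. For $R=0$ we have $Z/G=M\red G$ and $e(R)=1$, and the next theorem contains \eqref{Eq-main}.

\begin{thm}\label{Thm-nonab}
The fixed locus $(Z/G)^S$ is compact, and for every $\alpha\in H_{G\times S}(M)$
$$
\oint_{Z/G}\kappa_S(\alpha e^{\omega-\mu})
=\lim_{\rho\to0}\EqRes_x\left(\frac{\varpi\,e(R)}{|W|\vol(T)}\oint_M\alpha e^{\omega-\mu+\rho}\right).
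$$
The limit is over all $\rho\in\ft^*$, and it equals the value at $\rho=0$.
\end{thm}

\begin{proof}
Split $\fg=\ft\oplus\fv$ as a $T$-module. Give $\fv$ the complex structure whose weights are the positive roots, and $\fv^*$ the one whose weights are the negative roots, so that $e(\fv)e(\fv^*)=\varpi$. Put $E=\fv^*\oplus R$, and let $\sigma$ consist of the $\fv^*$-component of $\mu_G$ and of $\psi$. Then $(\mu_T,\sigma)=(\mu_G,\psi)$. By Theorem \ref{Thm-ab} applied to $\alpha\,e(\fv)$, the right side of the formula has the stated continuity and equals
\begin{equation}\label{Eq-ZT}
\frac1{|W|}\oint_{Z/T}\kappa_S\big(\alpha\,e(\fv)\,e^{\omega-\mu}\big).
\end{equation}

Consider the fibration $p:Z/T\to Z/G$ with fiber $G/T$. Its vertical bundle $\mathcal V$ is associated to $\fv$. Along $Z$, the tangent space of $M\red T$ is the symplectic sum of that of $M\red G$ and of $\fv\oplus\fv^*$. With its symplectic orientation, $\fv\oplus\fv^*\simeq\fv\otimes\C$ has Euler class $\varpi\neq0$, so this orientation agrees with the complex one chosen above. Hence the orientation of $Z/T$ is the product of those of $Z/G$ and $\mathcal V$. Let $\eta$ denote the class $\kappa_S(\alpha e^{\omega-\mu})$ on $Z/G$. Then the integrand in \eqref{Eq-ZT} is $p^*\eta\cdot e(\mathcal V)$.

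If $[m]\in Z/G$ is fixed by $S$, the stabilizer of $m$ in $\fg\oplus\fs$ is the graph of a homomorphism $\fs\to\fg$. After moving $m$ in its $G$-orbit, this homomorphism takes values in $\ft$. So $(Z/G)^S=p\big((Z/T)^S\big)$, which is compact by Lemma \ref{Lem-poles}(b).

Let $C$ be a component of $(Z/G)^S$. The normal bundle of the compact orbifold $p^{-1}(C)$ is $p^*\N(C|Z/G)$. By localization on $p^{-1}(C)$, the fixed components lying over $C$ contribute to \eqref{Eq-ZT} the amount
$$
\frac1{|W|}\int_{p^{-1}(C)}p^*\Big(\frac{\eta}{e\,\N(C|Z/G)}\Big)\,e(\mathcal V)=\int_C\frac{\eta}{e\,\N(C|Z/G)} .
$$
The equality holds because the fiber integral of $e(\mathcal V)$ is the Euler characteristic of $G/T$, which is $|W|$. Summing over $C$ completes the proof.
\end{proof}

\subsection{HyperK\"ahler version}

Let $M$ be hyperK\"ahler with a hyper-Hamiltonian $G$-action and moment map $(\mu_\R,\mu_\C):M\to\fg^*\oplus\fg^*_\C$. Let $S$ commute with $G$ and act on $(M,\omega_\R)$ with moment map $\mu_S$. Suppose that $\mu_\C$ is equivariant for a representation of $G\times S$ on $\fg^*_\C$ which extends the coadjoint one. Let $(\nu,0)$ be a regular value of $(\mu_\R,\mu_\C)$ with $\nu\in(\fg^*)^G$. We impose the standing assumption on $(M,\omega_\R)$ with the moment map $\mu=(\mu_\R-\nu,\mu_S)$.

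\begin{thm}\label{Thm-HK}
For every $\alpha\in H_{G\times S}(M)$
$$
\oint_{M\hk_{(\nu,0)}G}\kappa_S(\alpha e^{\omega_\R-\mu})
=\lim_{\rho\to0}\EqRes_x\left(\frac{\varpi\,e(\fg^*_\C)}{|W|\vol(T)}\oint_M\alpha e^{\omega_\R-\mu+\rho}\right),
$$
where $e(\fg^*_\C)$ is the product of the $T\times S$-weights of $\fg^*_\C$. The limit equals the value at $\rho=0$.
\end{thm}

\begin{proof}
Apply Theorem \ref{Thm-nonab} with $R=\fg^*_\C$ and $\psi=\mu_\C$. Since $\mu_\C$ is holomorphic, the orientation of $Z/G$ as a zero locus is its K\"ahler orientation.
\end{proof}

\begin{remark*}
The hypothesis $(\ft^*_\C)^S=\{0\}$ of \cite{Sz1} was not needed. Moreover, the right side of \eqref{Eq-pole} does not involve $x$, so each pole contributes the same amount for all admissible bases. If $M$ is compact we may take $\zeta=0$, and then every basis is admissible. This recovers the independence of the polarization proved in \cite{Sz1}.
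\end{remark*}

\begin{example*}
Let $T=S=U(1)$ act on $\C^2$ with weights $s+t$ and $s-t$, where $|t|=1$. Take $\mu_T=\pi(|z_1|^2-|z_2|^2)-\ell$ with $\ell>0$, $\mu_S=\pi(|z_1|^2+|z_2|^2)$ and $x=(s,t)$. Then $\oint_Me^{\omega-\mu}=e^{\ell t}/((s+t)(s-t))$. The two poles are spanned by $v=s\pm t$, and the corresponding $N_V$ are the two coordinate axes. In the variables $(v,s)$ the function is $e^{\pm\ell(v-s)}/(v(2s-v))$, so the residues are $e^{-\ell s}/(2s)$ and $0$. Accordingly, the $z_1$-axis reduces to the only fixed point of $\C^2\red T\simeq\C$, with weight $2s$ and $\mu_S=\ell$, while the $z_2$-axis misses $\mu_T^{-1}(0)$.
\end{example*}

\end{document}
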